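\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XU}{X_{\Delta}^{U}}

\begin{document}

\title[Equivalence at infinity through Lyapunov functions]
{Topological equivalence at infinity of a planar vector field and its upper principal part: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dalbelo, Oliveira and Perez says that, under non-degeneracy conditions, the monomials on the upper boundary of the Newton polytope determine the phase portrait of a planar polynomial vector field near the boundary of the Poincar\'e--Lyapunov disk. We give a short proof, in which the homeomorphism is written down using Lyapunov functions shared by the field and its upper principal part. We also show that the original statement fails for one exceptional shape of the polytope. A sign condition, automatic for all other shapes, repairs it.
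\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

The Newton polytope selects the monomials that govern a vector field. Berezovskaya \cite{Ber} and Brunella and Miari \cite{BM} proved that, near a non-monodromic singular point, a planar vector field is topologically equivalent to its principal part when the latter is non-degenerate. Degenerate principal parts were treated by \v{Z}upanovi\'c \cite{Zup}, and dimension three by Alonso-Gonz\'alez \cite{AG}.

At infinity, Newton polytopes were used by Bruno \cite{Bruno} and Kappos \cite{Kappos}. Dalbelo, Oliveira and Perez \cite[Theorem A]{DOP} stated the analogue of the local theorem: a polynomial vector field $X$ is topologically equivalent to its upper principal part $\XU$ near the whole circle at infinity, provided that $\XU$ is non-degenerate, $\XU$ has no curve of singularities, and $X$ has a characteristic orbit at infinity. Their proof builds a smooth toric surface from a unimodular fan and determines, case by case, the local type of each hyperbolic or semi-hyperbolic singularity. For the homeomorphism it refers to Dumortier's sector construction and pasting lemma \cite{Dum}. The sequel \cite{DOP2} treats degenerate upper principal parts by toric compactification and normal forms.

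Our first purpose is to give a direct and complete proof, for every weight. It rests on three observations.
\begin{enumerate}
\item The fan need not be made unimodular. A single formula shows that, in the logarithmic frame, $X$ and $\XU$ agree at infinity and do not vanish there.
\item After cutting along separatrices, everything is a node or a saddle corner. At a corner one of the linear functions $v-u$, $u+v$ is monotone for \emph{both} fields, whether or not the corner is hyperbolic.
\item The equivalence sends a point to the point of the corresponding orbit where this function has the same value.
\end{enumerate}
We use no centre manifold, normal form, classification of singular points or pasting lemma. Beyond elementary facts on flows, the proof quotes only the stable manifold theorem.

Our second purpose is a correction. As stated in the arXiv version of \cite{DOP}, which is the one we follow, the theorem is false: Example~\ref{ex} is a quadratic counterexample. Theorem~\ref{main} therefore includes a sign condition on the invariant coordinate axes. This condition follows from the other hypotheses except for one shape of the polytope (Proposition~\ref{prop-axes}). In particular, it is automatic for the polytopes for which the proof in \cite{DOP} is written out. When it fails, keeping one more monomial restores the conclusion.

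Several ingredients are borrowed. The compactification is that of Khovanskii \cite{Kho} and \cite{DOP}, taken as a surface with corners as in \cite[Section 4.1]{Ful}. Molina-Samper \cite{Mol} interprets Newton non-degeneracy as logarithmic regularity. Building an equivalence piece by piece, with a characteristic orbit to break the cycle, is the scheme of \cite{Dum,BM}. Matching orbits along the levels of a Lyapunov function is classical; see Meyer \cite{Mey}. Corner estimates like those in Lemma~\ref{lem-saddle} occur, for another purpose, in \cite{CL}.

Section~\ref{sec-def} recalls the definitions and Section~\ref{sec-comp} describes the compactification. Theorem~\ref{main} is stated and proved in Section~\ref{sec-proof}. Section~\ref{sec-axes} discusses the condition on the axes.

\section{Poincar\'e--Lyapunov compactification and Newton polytopes}\label{sec-def}

We write a polynomial vector field as a finite sum
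\begin{equation}\label{eq-X}
X=\sum_{p=(m,n)}x^my^n\,(a_p\,x\partial_x+b_p\,y\partial_y),
\end{equation}
where $m,n\ge-1$, with $a_p=0$ if $n=-1$ and $b_p=0$ if $m=-1$. Its \emph{support} is the set of those $p$ with $(a_p,b_p)\neq(0,0)$.

\subsection{Poincar\'e--Lyapunov compactification}
Fix a weight $\omega=(\alpha,\beta)$ of positive integers. The disk $\mathbb{D}_\omega$ is the plane together with the circle $\DD=\{V=0\}$ of the four charts
\[
(x,y)=(\pm V^{-\alpha},UV^{-\beta}),\qquad (x,y)=(UV^{-\alpha},\pm V^{-\beta}),\qquad V\ge0 .
\]
We call their origins the \emph{axial points}. Let $d$ be the maximum of $\langle\omega,p\rangle$ on the support. Then $V^dX$ extends to a field $\overline X$ tangent to $\DD$, and $\overline X|_\DD$ depends only on the terms with $\langle\omega,p\rangle=d$.

\begin{definition}
Two polynomial fields are \emph{topologically equivalent near infinity} if some homeomorphism between open neighbourhoods of $\DD$ in $\mathbb{D}_\omega$ preserves $\DD$ and carries the oriented orbits of one compactified field to those of the other. A \emph{characteristic orbit at infinity} is an orbit in $\R^2$ which tends, in forward or backward time and with a limit direction, to a singular point on $\DD$.
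\end{definition}

A field with such an orbit is called ``not free of characteristic orbits near the infinity'' in \cite{DOP}. We shall not use the limit direction.

\subsection{Newton polytope and its upper boundary}
The \emph{Newton polytope} $\PP$ is the convex hull of the support. Its \emph{upper boundary} $\PP^U$ is the closure of $\partial\PP\setminus\partial(\PP+\R_{\ge0}^2)$. Equivalently, it is the union of the closed segments of $\partial\PP$ whose outward normal has a positive entry. If $\PP$ has empty interior, one sets $\PP^U=\PP$.

\begin{definition}
The \emph{upper principal part} $\XU$ is the sum of the terms of \eqref{eq-X} with $p\in\PP^U$. It is \emph{non-degenerate} if, for each segment $\gamma$ of $\PP^U$, the sum of the terms with $p\in\gamma$ has no zero in $(\R^*)^2$.
\end{definition}

For $w\ne0$, let $\PP_w$ be the face of $\PP$ on which $\langle w,\cdot\rangle$ is maximal, and let $X_w$ be the sum of the terms with $p\in\PP_w$. If $w$ has a positive entry, then $\PP_w$ is a segment or a vertex of $\PP^U$. In that case non-degeneracy implies that $X_w$ has no zero in $(\R^*)^2$.

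\section{Compactification adapted to the Newton polytope}\label{sec-comp}

In this section $\PP$ has non-empty interior, and $\XU$ is non-degenerate and has no curve of singularities. Put $X_0=X$ and $X_1=\XU$.

Choose one integer vector on each of the rays spanned by $\omega$ and by the outward normals of the segments of $\PP^U$. Add $(0,-1)$ and $(-1,0)$, and number these vectors counterclockwise:
\[
w_0=(0,-1),\ w_1,\ \dots,\ w_k,\ w_{k+1}=(-1,0),\qquad w_i=(\alpha_i,\beta_i).
\]
Consecutive vectors make an angle less than $\pi$, and no segment of $\PP$ has its outward normal strictly between them. Hence $\PP_{w_i}\cap\PP_{w_{i+1}}$ is a single vertex $p_i\in\PP^U$. In each quadrant of the plane, and for $0\le i\le k$, define \emph{chart $i$} by
\[
|x|=u^{-\alpha_i}v^{-\alpha_{i+1}},\qquad |y|=u^{-\beta_i}v^{-\beta_{i+1}},
\]
and allow $u,v\ge0$.

For $1\le i\le k$ we have $w_{i+1}=-\tau w_{i-1}+\nu w_i$ with $\tau>0$, so the coordinates of chart $i-1$ are $(v^{-\tau},uv^{\nu})$. Thus the half-line $\{u=0<v\}$ of chart $i$ is glued analytically to the half-line $\{v=0<u\}$ of chart $i-1$. Together with the origins of these two charts, it forms the \emph{edge} of $w_i$ in that quadrant. In chart $0$ we have $|x|=v^{-\alpha_1}$ and $|y|=uv^{-\beta_1}$. There $\{u=0<v\}$ is half of the $x$-axis, and giving $u$ the sign of $y$ joins the charts of two quadrants. Chart $k$ and the $y$-axis behave in the same way.

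Adding the edges to the plane gives a surface with corners $\MM$. The cones spanned by consecutive $w_i$ tile the complement of the open negative quadrant. So $\MM$ consists of the square $|x|,|y|\le1$ with the squares $0\le u,v\le1$ of all the charts glued around it. It is a compact disk, whose boundary $\Gamma$ is the cycle of the $4k$ edges.

\begin{lemma}\label{lem-proj}
The identity of $\R^2$ extends to a continuous map $\Pi:\MM\to\mathbb{D}_\omega$. It maps the four edges of $\omega$ homeomorphically onto the four closed arcs of $\DD$ between axial points, and every other edge to an axial point.
\end{lemma}

\begin{proof}
Suppose that $w_{i+1}$ does not come after $\omega$. In chart $i$, the coordinates $U,V$ given by $|x|=V^{-\alpha}$ and $y=UV^{-\beta}$ satisfy
\[
V^\alpha=u^{\alpha_i}v^{\alpha_{i+1}},\qquad |U|^\alpha=u^{\det(w_i,\omega)}v^{\det(w_{i+1},\omega)} .
\]
These exponents are positive, except that $\alpha_0=0$ and that the last one vanishes when $w_{i+1}$ is on the ray of $\omega$. This gives the claims in these charts. For the other charts, exchange $x$ and $y$.
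\end{proof}

Let $d_i=\max_\PP\langle w_i,\cdot\rangle$ for $1\le i\le k$, and $d_0=d_{k+1}=0$. In chart $i$, write $(a_p,b_p)=-A_pw_i-B_pw_{i+1}$. Then
\begin{equation}\label{eq-chart}
u^{d_i}v^{d_{i+1}}X_j=\sum_p\pm\,u^{d_i-\langle w_i,p\rangle}\,v^{d_{i+1}-\langle w_{i+1},p\rangle}\,(A_p\,u\partial_u+B_p\,v\partial_v),
\end{equation}
where $p$ runs over the support of $X_j$ and the signs depend only on $p$ and the quadrant. On overlaps the multipliers $u^{d_i}v^{d_{i+1}}$ differ by smooth positive factors. A partition of unity combines them into one multiplier near $\Gamma$, and we keep the names $X_0,X_1$ for the multiplied fields. In local arguments we use \eqref{eq-chart}, since a common positive factor does not change the oriented orbits.

\begin{lemma}\label{lem-log}
The fields $X_0,X_1$ are smooth up to $\Gamma$, tangent to the edges, and equal on $\Gamma$. On each edge, either all points or only finitely many are singular. The two fields have the same invariant coordinate axes, and the ends of a non-invariant axis are regular points. Near every other point of $\Gamma$,
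\[
X_j=uf_j\,\partial_u+vg_j\,\partial_v,\qquad\text{with}\quad (f_0,g_0)=(f_1,g_1)\neq(0,0)\ \text{ on }\Gamma,
\]
where $f_j,g_j$ are smooth.
\end{lemma}

\begin{proof}
The vertex $p_0$ is a lowest point of both supports. Its ordinate is $0$ or $-1$, for otherwise $\XU$ would vanish on the $x$-axis. That axis is invariant for both fields in the first case and for neither in the second. The $y$-axis is symmetric.

The only negative exponents in \eqref{eq-chart} come from terms with $n=-1$ in chart $0$, or $m=-1$ in chart $k$. For the former, $B_p=-a_p/\alpha_1=0$, and the factor $u^{-1}$ cancels against $u\partial_u$. The latter are symmetric. So \eqref{eq-chart} is always polynomial, which gives smoothness, tangency and the dichotomy on each edge.

On the edge of $w_i$ only the terms with $p\in\PP_{w_i}$ contribute to $(f_j,g_j)$, and they are common to $X_0$ and $X_1$. At an inner point of the edge, $(f_j,g_j)$ is a positive multiple of the value of $X_{w_i}$ at a point of $(\R^*)^2$, read in the frame $u\partial_u,v\partial_v$. Hence it is not zero. At the origin of chart $i$ only $p_i$ contributes. It gives $(f_j,g_j)=\pm(A_{p_i},B_{p_i})\ne(0,0)$, except at the end of a non-invariant axis, where it gives a non-zero multiple of $\partial_u$ or $\partial_v$.
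\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\begin{mtheorem}\label{main}
Let $\omega$ be any weight, and let $X$ be a planar polynomial vector field with a characteristic orbit at infinity. Suppose that $\XU$ is non-degenerate and has no curve of singularities, and that
\begin{itemize}
\item[$(\ast)$] on each coordinate axis invariant under $X$, the fields $X$ and $\XU$ point in the same direction outside a bounded set.
\end{itemize}
Then $X$ and $\XU$ are topologically equivalent near the infinity of $\mathbb{D}_\omega$.
\end{mtheorem}

If $\PP$ has empty interior, then $X=\XU$. So we may work in the setting of Section~\ref{sec-comp}. All constructions take place near $\Gamma$.

\subsection{Cutting along separatrices}
We use the stable manifold theorem in the following form \cite[Theorems 2.15 and 2.19]{DLA}. \emph{If an isolated singular point of an analytic planar field has real eigenvalues $\lambda$ and $\mu\neq0$ with $\lambda\mu\le0$, then it lies on an analytic invariant curve tangent to the eigenspace of $\mu$.}

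Consider an isolated singular point in the interior of an edge $\{v=0\}$, and translate $u$ so that it becomes the origin. By Lemma~\ref{lem-log}, the eigenvalue $\lambda$ along the edge and the other eigenvalue $\mu=g_j(0)$ do not depend on $j$, and $\mu\ne0$. If $\lambda\mu>0$, we call the point a \emph{smooth node}. Otherwise $X_j$ has an invariant curve $u=\sigma_j(v)$ through it. Let $\chi$ be a bump function with small support, equal to $1$ near $0$. The map
\[
(u,v)\longmapsto\bigl(u+\chi(u)(\sigma_0(v)-\sigma_1(v)),\,v\bigr)
\]
is a diffeomorphism near $\Gamma$ that fixes $\Gamma$ pointwise. Replacing $X_1$ by its image, we may assume that $\sigma_1=\sigma_0$. We cut along this curve and use $(|u-\sigma_0(v)|,v)$ as coordinates on each side. We also cut along the invariant half-axes.

After these cuts, a singular point on $\Gamma$ is a smooth node, or lies on an edge of singular points, or is a \emph{corner} of the following kind. In coordinates $u,v\geq0$ centred at it,
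\[
X_j=uf_j\,\partial_u+vg_j\,\partial_v,\qquad (f_0,g_0)(0)=(f_1,g_1)(0)\ne(0,0),
\]
and on each of the two sides $\{u=0<v\}$ and $\{v=0<u\}$ the fields are non-zero and point in the same direction. This last property holds on $\Gamma$ by Lemma~\ref{lem-log}, on a half-axis by $(\ast)$, and on a curve $u=\sigma_0(v)$ because $\mu\neq0$.

Exchanging $u$ and $v$ and reversing time if necessary, assume that $f_j(0)<0$. Let $\varepsilon=\pm1$ be the common sign of $g_j(0,v)$ for small $v>0$. Since $g_j(u,v)=g_j(0,v)+O(u)$, there is $c>0$ such that, near the corner,
\begin{equation}\label{eq-lyap}
X_j(\varepsilon v-u)=-uf_j+v\,|g_j(0,v)|+O(uv)\ \ge\ cu+v\,|g_j(0,v)| .
\end{equation}
The right-hand side is positive except at the corner. We speak of a \emph{saddle corner} if $\varepsilon=1$ and of a \emph{node corner} if $\varepsilon=-1$.

\subsection{Nodes}
A \emph{node} is one of the following sets $C$. Each comes with a function $\rho\ge0$, defined near $C$ and vanishing exactly on $C$:
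\begin{itemize}
\item a node corner, with $\rho=u+v$;
\item a smooth node, with $\rho=u^2+v$;
\item an edge of singular points, with any $\rho$ that is, in each chart, a smooth positive multiple of the coordinate vanishing on the edge.
\end{itemize}
For small $\delta>0$, the set $N=\{\rho\le\delta\}$ is compact. It is bounded by $C$, by two \emph{sides} lying on $\Gamma$ or on cuts, and by the arc $T=\{\rho=\delta\}$.

\begin{lemma}\label{lem-node}
For small $\delta$, the arc $T$ is transversal to both fields. Every homeomorphism $\kappa$ of $T$ that fixes its ends extends to a topological equivalence $H:N\to N$ from $X_0$ to $X_1$, which preserves $C$ and is the identity on the two sides.
\end{lemma}

\begin{proof}
On $N\setminus C$ the functions $X_0\rho$ and $X_1\rho$ have the same constant non-zero sign. At a corner this is \eqref{eq-lyap}. At a smooth node it follows from $X_j\rho=2\lambda u^2+\mu v+o(\rho)$. On a singular edge $\{v=0\}$ we have $f_j=0$, so $g_0=g_1\ne0$ there by Lemma~\ref{lem-log}. In this case $X_j/\rho$ is smooth, and $X_j\rho/\rho=g_j$ on the whole edge, ends included.

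For $s\in T$ and $0<t\le\delta$, let $\Phi_j(s,t)$ be the point where the $X_j$-orbit of $s$ reaches $\rho=t$. The map $\Phi_j$ is given by the flow of $X_j/(X_j\rho)$, and is a homeomorphism from $T\times(0,\delta]$ onto $N\setminus C$. Set
\[
H(\Phi_0(s,t))=\Phi_1(\kappa(s),t).
\]
This map preserves $\rho$, so it is the identity on the sides. For the same reason it extends to a homeomorphism of $N$ when $C$ is a point. When $C$ is an edge, $X_j/(X_j\rho)$ is smooth up to $C$. Then each $\Phi_j$ extends to a homeomorphism $T\times[0,\delta]\to N$, and $H$ extends as well.
\end{proof}

\subsection{Tubes}
Let $L$ be a compact arc made of pieces of $\Gamma$ and of cuts, oriented by the flow. Let $T$ and $T'$ be short transversals to both fields at its initial and final points. A \emph{tube} along $L$ is a pair of embeddings $\Phi_0,\Phi_1$ of a rectangle $[0,\eta]\times I$ such that:
\begin{itemize}
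\item $\Phi_0(0,\cdot)=\Phi_1(0,\cdot)$ parametrizes $L$;
\item for $s>0$, the curve $\Phi_j(s,\cdot)$ follows an orbit of $X_j$ from $T$ to $T'$;
\item each image is a neighbourhood of $L$ in the region between $T$ and $T'$.
\end{itemize}
Then $\Phi_1\circ\Phi_0^{-1}$ is a topological equivalence that fixes $L$ pointwise. If $L\subset\Gamma$ contains no singular point, the flow-box theorem gives a tube: parametrize each orbit proportionally to time.

\begin{lemma}\label{lem-saddle}
At a saddle corner, for small $\delta$, there is a tube along $L=\{uv=0,\ u+v\le\delta\}$, with transversals $\{v-u=\pm\delta\}$.
\end{lemma}

\begin{proof}
Put $h=v-u$. Since $g_j(0,v)\ge0$, we can choose $\delta,c,K>0$ so that \eqref{eq-lyap}, $f_j\le-c$ and $g_j\ge-Kcu$ hold on $Q=[0,2\delta]^2$. Along an orbit in $Q$ with $uv>0$, the coordinate $u$ decreases and $\log v-Ku$ does not decrease. In particular, $v$ stays above a positive constant.

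Follow the orbit of $(\delta+s,s)$, for small $s>0$, as long as $h\le\delta$. Let $0<r<\delta$. The orbit of $(\delta,0)$ runs along $\{v=0\}$ and enters $\{u<r\}$ in finite time. For small $s$ our orbit also enters $\{u<r\}$, keeping $v<r$ until then, and afterwards $u$ goes on decreasing. Therefore
\begin{equation}\label{eq-min}
\min(u,v)<r\quad\text{along the whole arc.}
\end{equation}
Together with $|h|\le\delta$, this prevents the orbit from leaving $Q$. By \eqref{eq-lyap} and the lower bound on $v$, the function $h$ grows at a rate bounded below, so it reaches $\delta$.

For $|t|\le\delta$, let $\Phi_j(s,t)$ be the point of this arc where $h=t$, and let $\Phi_j(0,t)$ be the point of $L$ where $h=t$. The map $\Phi_j$ is continuous for $s>0$ by transversality. It is continuous at $s=0$ by \eqref{eq-min}, because the distance from $\Phi_j(s,t)$ to $\Phi_j(0,t)$ is $\sqrt2\min(u,v)$. It is injective because the arcs are disjoint, so it embeds $[0,\eta]\times[-\delta,\delta]$ for small $\eta$. Finally, $\Phi_j(\cdot,t)$ covers the line $h=t$ from $L$ up to the arc $s=\eta$, and that arc is at a positive distance from $L$. So the image is a neighbourhood of $L$ in $\{|h|\le\delta\}$.
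\end{proof}

\subsection{The homeomorphism}

\begin{proof}[Proof of Theorem~\ref{main}]
In the cut surface, choose disjoint sets $N$ at the nodes and tubes at the saddle corners. What remains of $\Gamma$ is a finite union of arcs without singular points. Give each of them a tube between the transversals already chosen. (If $\Gamma$ has no singular point, divide it into two arcs.) When one tube ends at the transversal where another begins, the two form a single tube: shrink $\eta$ and, for each $j$, reparametrize $s$ in the second so that the orbits match. Join tubes in this way as far as possible, and call the results \emph{chains}.

No chain closes up. Otherwise the tubes would cover a neighbourhood of $\Gamma$ in cyclic order. An orbit of $X$ in $\R^2$ tending to $\Gamma$ would pass through every tube infinitely often, with $s\to0$. It would thus accumulate on all of $\Gamma$, and by Lemma~\ref{lem-proj} on all of $\DD$. But the characteristic orbit tends to $\Gamma$ and has only one limit point in $\DD$.

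Hence each end of a chain lies either on a cut, where nothing more is attached, or at an end of the arc $T$ of a node. Put $H=\Phi_1\circ\Phi_0^{-1}$ on each chain. At a node, this prescribes $H$ on $T$ at most near its two ends. After shrinking $\eta$, extend these prescriptions to a homeomorphism $\kappa$ of $T$ fixing its ends, and define $H$ on $N$ by Lemma~\ref{lem-node}.

These maps agree on the common transversals. They are the identity on the cuts, so they also agree across the cuts. The pieces cover a neighbourhood of $\Gamma$, and the inverses of the maps fit together in the same way. Thus $H$ is a topological equivalence from $X_0$ to $X_1$ between open neighbourhoods of $\Gamma$ in $\MM$. It maps each edge onto itself, and is the identity on every edge that does not consist of singular points.

By Lemma~\ref{lem-proj}, $H$ therefore permutes the fibres of $\Pi$. Since $\MM$ is compact, $\Pi$ is a quotient map, so $H$ induces a homeomorphism between open neighbourhoods of $\DD$. It preserves $\DD$, and in $\R^2$ it carries oriented orbits of $X$ to oriented orbits of $\XU$. On $\DD$ the two compactified fields coincide, because $\PP_\omega\subset\PP^U$. There the induced map is the identity, except on the images of singular edges of $\omega$. These are arcs of singular points of $\overline X$, each mapped onto itself. So the oriented orbits in $\DD$ are preserved too.
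\end{proof}

\section{The effect of the invariant axes}\label{sec-axes}

Condition $(\ast)$ is the only hypothesis of Theorem~\ref{main} that is absent from \cite[Theorem A]{DOP}. It can fail for just one shape of the polytope, up to exchanging $x$ and $y$.

\begin{proposition}\label{prop-axes}
Suppose that $\XU$ has no curve of singularities and that $(\ast)$ fails on the $x$-axis. Then $\partial\PP$ has a segment on the line $n=0$, all its other segments belong to $\PP^U$, and $a_p=0$ at the right end $p$ of that segment. In particular, $(\ast)$ holds whenever no segment of $\PP^U$ has positive slope.
\end{proposition}

\begin{proof}
Here $X\neq\XU$, so $\PP$ has non-empty interior. Its lowest face lies on $n=0$, and the rightmost point $p$ of that face belongs to $\PP^U$. On the $x$-axis, $X=\sum_m a_{(m,0)}x^{m+1}\partial_x$. If $a_p\ne0$, then $X$ and $\XU$ have the same leading term there, and $(\ast)$ holds. So $a_p=0$.

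Since $\XU$ does not vanish identically on the axis, $\PP^U$ contains a second point of the line $n=0$. The lowest face is then a segment, and this point is its left end. The other segment through that end must lie in $\PP^U$, so it has positive slope. Going counterclockwise from the lowest segment it is the last one, so the outward normals of all the segments in between also have a positive entry.
\end{proof}

For this shape, $(\ast)$ cannot be dropped.

\begin{example}\label{ex}
Let
\[
X=(1+x+xy)\,\partial_x+y(x+y)\,\partial_y .
\]
The polytope is the triangle with vertices $(-1,0)$, $(1,0)$, $(0,1)$, and $\PP^U$ consists of its two slanted segments. The term $x\partial_x$ corresponds to $(0,0)\notin\PP^U$, so
\[
\XU=(1+xy)\,\partial_x+y(x+y)\,\partial_y .
\]
The two segments give the fields $(1+xy,\,y^2)$ and $(xy,\,xy+y^2)$, which have no zero in $(\R^*)^2$. The only zeros of $\XU$ are $\pm(1,-1)$. The half-line $\{y=0,\ x>-1\}$ is a characteristic orbit of $X$ at infinity. So all the hypotheses of \cite[Theorem A]{DOP} hold, while $(\ast)$ fails for $x<-1$.

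The Jacobian determinant of $\XU$ equals $2$ at both zeros, so its indices add up to $2$. The zeros of $X$ are $(-1,0)$, with determinant $-1$, and the two points $(t,-t)$ with $t^2=t+1$, with determinant $t+2>0$. Its indices add up to $1$. If $\DD$ is collapsed to a point, that point therefore has index $0$ for $\XU$ and index $1$ for $X$. The index of an isolated singular point is invariant under topological equivalence. Hence $X$ and $\XU$ are not topologically equivalent near infinity, for any weight.
\end{example}

The step of \cite{DOP} that does not carry over to this triangle is the claim, in case (1.1) of the proof, that $a_p=0$ forces a curve of singularities. The sequel \cite{DOP2} words the definition of the upper boundary differently, in a way that omits the left segment of the triangle. The example concerns the definition in \cite{DOP}.

Finally, the proof of Theorem~\ref{main} applies unchanged with $\XU$ replaced by any polynomial field $X_1$ such that $X-X_1$ is supported in $\PP\setminus\PP^U$ and the pair $X,X_1$ satisfies $(\ast)$. If $(\ast)$ fails for $\XU$, let $X_1$ be $\XU$ plus the leading monomial of the restriction of $X$ to the axis in question. Then $X$ and $X_1$ are topologically equivalent near infinity under the three original hypotheses alone.

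\end{document}
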